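\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\ind{{\mathbb I}}
\def\Poi{\mathrm{Poi}}
\def\cov{\mathop{\rm cov}\nolimits}
\def\var{\mathop{\rm var}\nolimits}

\begin{document}

\begin{center}
{\large\sc Absolute regularity of copula count autoregressions\\ with arbitrary trends}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}{\bf Abstract}\end{center}
We study multivariate Poisson-INGARCH processes whose components are linked by a copula on the waiting times and whose covariates may grow at any speed. We determine all copulas for which these processes are absolutely regular ($\beta$-mixing) regardless of the trend. The criterion is that the exponential waiting times have a nonsingular covariance matrix. In that case the stationarity condition $\rho(A+B)<1$ gives geometric mixing, and the worst-case geometric rate is $\sqrt{\rho(A+B)}$. For every other copula, a monotone and asymptotically linear trend can destroy even strong mixing. The main step is a total variation estimate for copula Poisson distributions in terms of the square roots of the intensities, which requires no smoothness of the copula. This settles a problem left open by Debaly, Neumann and Truquet. As an application we obtain limit theorems for sign statistics of counts with an unknown trend.

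\medskip
\noindent{\sl 2020 Mathematics Subject Classification:} Primary 60G10; secondary 60K05, 62M10.

\section{Introduction}

The Poisson-INGARCH process is a basic model for time series of counts, and its stationary theory is well developed. See Ferland et al.\ (2006) and Fokianos et al.\ (2009) for the model and Neumann (2011) for absolute regularity. For several series one must also specify how simultaneous counts depend on each other. Fokianos et al.\ (2020) proposed to count the points of $d$ Poisson processes whose waiting times are joined by a copula. This keeps the marginals Poisson and allows correlations of either sign. It is now a standard construction; see Armillotta and Fokianos (2023) and the survey by Fokianos (2024). With feedback matrices $A$ and $B$, the resulting autoregression has a stationary version with finite mean if the spectral radius $\rho(A+B)$ is below one (Debaly and Truquet, 2019).

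Less is known when the covariates carry an unbounded trend. Doukhan et al.\ (2022) proved geometric absolute regularity for univariate models. Debaly et al.\ (2023) treated the multivariate case under two restrictions: the components are conditionally independent, and $\rho(\sqrt A+2\sqrt B)<1$, with entrywise square roots. For $A=0$ and $B=bI$ the latter means $b<1/4$. They could handle general copulas and the condition $\rho(A+B)<1$ only for covariates with bounded means. Their Remark~3(ii) leaves the explosive copula model open and names the missing ingredient, a bound on the total variation distance between two copula Poisson distributions in terms of the square roots of their intensities.

We solve this problem. Let $\Sigma$ be the covariance matrix of one vector of waiting times. We show that the desired bound holds if and only if $\Sigma$ is nonsingular, and that the same condition decides whether mixing survives every trend. Thus the extension to all copulas is false, but the exceptions can be listed. In dimension two there is exactly one, the comonotone copula. For nonsingular $\Sigma$ we obtain geometric absolute regularity under $\rho(A+B)<1$, and we show that neither this condition nor our geometric rate can be improved. Serially dependent covariates and nonlinear links are also considered.

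The total variation bound concerns the vector of first passage times of a $d$-dimensional random walk. Normal limits for such vectors go back to Hunter (1974); Kordalis and Trevezas (2026) give recent results and further references. Weak limits do not control total variation, and our walk need not satisfy Cram\'er's condition or even be nonlattice. We exploit instead that the coordinates cross their levels at different times. The steps between successive crossings form a triangular array whose sum has a bounded density for every copula. Nonsingularity of $\Sigma$ makes nearly simultaneous crossings rare and provides smoothness on the diffusive scale. Smoothing by kernels with compactly supported Fourier transforms is borrowed from local limit theory (Stone, 1965). In the passage to mixing we use the square root distance and the stepwise maximal coupling of Doukhan et al.\ (2022), the coupling through common Poisson processes of Debaly and Truquet (2019), and a restart argument of Truquet (2021).

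Section~2 contains the model and the main results, and Section~3 a statistical application. Section~4 gives the proofs, and Section~5 collects the auxiliary estimates.

\section{Main results}

\subsection{The model}

We write $\one=(1,\ldots,1)^T$, $e_j$ for the $j$th unit vector, $\ind$ for indicators and $\preceq$ for the entrywise order. Square roots and absolute values of vectors are taken entrywise. The total variation distance is $d_{TV}(P,Q)=\sup_F|P(F)-Q(F)|$.

Let $U_1,U_2,\ldots$ be independent draws from a $d$-dimensional copula $C$. Put $W_{l,i}=-\ln U_{l,i}$, $S_0=0$, $S_l=W_1+\cdots+W_l$, and
\[
N_i(x)=\max\{l\in\N_0\colon S_{l,i}\le x\},\qquad x\ge0 .
\]
Each $N_i$ is a unit rate Poisson process. For $\lambda\in\R_+^d$, the law of $N(\lambda)=(N_1(\lambda_1),\ldots,N_d(\lambda_d))^T$ is denoted by $\Poi_C(\lambda)$.

Let $\Sigma$ be the covariance matrix of $W_1$ and $\sigma$ its smallest eigenvalue. We call $C$ \emph{nondegenerate} if $\sigma>0$. A copula is degenerate exactly when $W_1$ is confined to an affine hyperplane. Hence every copula with a nonzero absolutely continuous part is nondegenerate. If $d=2$, degeneracy forces $W_{1,1}=W_{1,2}$, that is, $C(u,v)=\min\{u,v\}$.

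The count process is defined by
\begin{equation}\label{model}
X_t=N^{(t)}(\lambda_t),\qquad \lambda_{t+1}=A\lambda_t+BX_t+Z_t,\qquad t\in\N_0 .
\end{equation}
The matrices $A,B$ and the covariates $Z_t$ have non-negative entries. We set $Z_{-1}=\lambda_0$ and regard the initial value as part of the covariate process. The $N^{(t)}$ are independent copies of $N$, independent of $Z=(Z_t)_{t\ge-1}$. Throughout,
\[
M=A+B,\qquad \varrho=\rho(M),\qquad \varepsilon_t=X_t-\lambda_t .
\]

\subsection{A restart method for absolute regularity}

For random elements $V,V'$ let $\beta(V,V')=d_{TV}(P^{(V,V')},P^V\otimes P^{V'})$. For a process $(V_t)$ put
\[
\beta^V(k,n)=\beta\big((V_t)_{t\le k},(V_t)_{t\ge k+n}\big),\qquad \beta^V(n)=\sup_k\beta^V(k,n).
\]
The strong mixing coefficients $\alpha^V(k,n)$ and $\alpha^V(n)$ are defined in the same way from the supremum of $|P(F\cap F')-P(F)P(F')|$ over past events $F$ and future events $F'$. One has $\alpha^V(n)\le1/4$ and $\alpha^V(n)\le\beta^V(n)$.

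Fix $k\ge0$ and $1\le\ell\le n$, and let $\tau=k+\ell$. Denote by $\mathcal L^z_x$ the law of $(X_t)_{t\ge k+n}$ when the recursion starts from $\lambda_\tau=x$ and the covariates follow the fixed path $z$. For every non-random $y\in\R_+^d$,
\begin{equation}\label{restart}
\beta^{(X,Z)}(k,n)\le\beta^Z(\ell)+2\,E\,d_{TV}\big(\mathcal L^Z_{\lambda_\tau},\mathcal L^Z_y\big).
\end{equation}
To see this, let $X^*$ start from $y$ at time $\tau$ and use $(Z_t,N^{(t)})_{t\ge\tau}$. Put $V_0=(X_t,Z_t)_{t\le k}$, $V=(X_t,Z_t)_{t\ge k+n}$ and $V^*=(X^*_t,Z_t)_{t\ge k+n}$. The triangle inequality gives
\[
\beta(V_0,V)\le\beta(V_0,V^*)+2\,d_{TV}\big(P^{(V_0,V)},P^{(V_0,V^*)}\big).
\]
The first term is at most $\beta^Z(\ell)$, since $V_0$ and $V^*$ are functions of $(Z_t)_{t\le k}$ and $(Z_t)_{t\ge\tau}$, respectively, and of disjoint sets of the $N^{(t)}$. Conditioning on $Z$ and $(N^{(t)})_{t<\tau}$ bounds the second term and yields \eqref{restart}. The argument does not use linearity of the recursion.

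\subsection{Total variation between copula Poisson distributions}

For $\lambda,\lambda'\in\R_+^d$ let
\[
D(\lambda,\lambda')=\big\|\sqrt{\one+\lambda}-\sqrt{\one+\lambda'}\big\|_1\le\big\|\sqrt\lambda-\sqrt{\lambda'}\big\|_1 .
\]

\begin{thm}\label{T1}
{\rm(i)} If $C$ is nondegenerate, there is a constant $K$, depending only on $d$ and $\sigma$, such that
\[
d_{TV}\big(\Poi_C(\lambda),\Poi_C(\lambda')\big)\le K\,D(\lambda,\lambda')\qquad\forall\lambda,\lambda'\in\R_+^d .
\]
{\rm(ii)} If $C$ is degenerate, there are sequences of intensities along which $\|\sqrt\lambda-\sqrt{\lambda'}\|_1\to0$ and $d_{TV}(\Poi_C(\lambda),\Poi_C(\lambda'))\to1$.
\end{thm}

\begin{rem}
For independent components, (i) follows from the classical univariate inequality; see Roos (2003). In general it does not reduce to the marginals, as (ii) shows. Part (i) covers very singular copulas. For instance, let two exponential waiting times have the same fractional part and independent integer parts. Then $\sigma>0$, although all $S_l$ lie on a fixed countable union of parallel lines.
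\end{rem}

\subsection{Absolute regularity under arbitrary trends}

Our assumptions are as follows.
\begin{itemize}
\item[{\bf(A1)}] (i) $C$ is nondegenerate,\\
(ii) $\varrho<1$,\\
(iii) $\Gamma:=\sup_{t\ge-1}E\big\|\sqrt{Z_t}-E\sqrt{Z_t}\big\|_1<\infty$.
\end{itemize}
Condition (iii) is the one used by Doukhan et al.\ (2022) and Debaly et al.\ (2023). It does not restrict the growth of the covariates. It holds for all deterministic sequences and for Poisson or binomial covariates with arbitrary means.

\begin{thm}\label{T2}
Assume \eqref{model} and {\rm(A1)}, and let $\kappa\in(\sqrt\varrho,1)$. There is a constant $K$, depending only on $A$, $B$, $\sigma$ and $\kappa$, such that
\[
\beta^{(X,Z)}(n)\le\beta^Z(\ell)+K(1+\Gamma)\,\kappa^{n-\ell}\qquad\text{for all }1\le\ell\le n .
\]
In particular, $\beta^X(n)=O(\kappa^n)$ if the $Z_t$, $t\ge-1$, are independent.
\end{thm}

The next two theorems show that (A1)(i), (A1)(ii) and the rate are sharp.

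\begin{thm}\label{T3}
Let $C$ be degenerate, and let $A=aI$, $B=bI$ with $a\ge0$, $b>0$ and $a+b<1$. There are deterministic covariates with non-decreasing components and $Z_{t,i}=t+O(t^{3/4})$ for which
\[
\alpha^X(n)=1/4\qquad\forall n\ge1 .
\]
\end{thm}

\begin{thm}\label{T4}
Let $C$ be arbitrary, $M$ irreducible and $B\ne0$. There are deterministic covariates and $c>0$ such that
\[
\alpha^X(n)\ge c\,\min\{1,\varrho^{n/2}\}\qquad\forall n\ge1 .
\]
\end{thm}

Theorems~\ref{T1} to~\ref{T3} together give the following classification.

\begin{cor}
For a copula $C$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $\Sigma$ is nonsingular.
\item[(b)] For some $K$ and all $\lambda,\lambda'$, $d_{TV}(\Poi_C(\lambda),\Poi_C(\lambda'))\le K\|\sqrt\lambda-\sqrt{\lambda'}\|_1$.
\item[(c)] Every model \eqref{model} with $\varrho<1$ and independent covariates satisfying {\rm(A1)(iii)} is absolutely regular at a geometric rate.
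\item[(d)] The model with $A=0$ and $B=I/2$ is strongly mixing for every deterministic covariate sequence with non-decreasing components.
\end{itemize}
\end{cor}

\begin{rem}
Let $C$ be nondegenerate, $M$ irreducible and $B\neq0$. By Theorems~\ref{T2} and~\ref{T4}, mixing holds for all deterministic trends if and only if $\varrho<1$. In that case the largest possible value of $\limsup_n\beta^X(n)^{1/n}$ is $\sqrt\varrho$. For covariates with bounded means the rate is at most $\varrho$, whatever the copula (Debaly et al., 2023, Theorem~2.2). Unbounded covariates are therefore responsible both for the square root and for the exceptional copulas.
\end{rem}

\begin{rem}
Theorem~\ref{T2} includes models of higher order, $\lambda_{t+1}=\sum_{s=1}^q(A_s\lambda_{t+1-s}+B_sX_{t+1-s})+Z_t$, with non-random initial values. Write them as
\[
\lambda^{(s)}_{t+1}=A_s\lambda_t^{(1)}+B_sX_t+\lambda^{(s+1)}_t+\ind\{s=1\}Z_t,\qquad s=1,\ldots,q,
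\]
with $\lambda^{(1)}=\lambda$ and $\lambda^{(q+1)}=0$. Attach to $\lambda^{(2)},\ldots,\lambda^{(q)}$ dummy counts that have independent waiting times and no feedback. The enlarged copula is nondegenerate, and $M$ becomes the block companion matrix of the $A_s+B_s$. Its spectral radius is below one if and only if $\rho(\sum_s(A_s+B_s))<1$.
\end{rem}

Theorem~\ref{T1} also applies to nonlinear recursions $\lambda_{t+1}=f(\lambda_t,X_t)+Z_t$ with $f\colon\R_+^d\times\R_+^d\to\R_+^d$. For these we ask for trends of comparable size.
\begin{itemize}
\item[{\bf(A2)}] (i) $|f(\lambda,x)-f(\lambda',x')|\preceq A|\lambda-\lambda'|+B|x-x'|$ and $\varrho<1$,\\
(ii) $Z$ is deterministic, and $\gamma_t\le1+Z_{t,i}\le K_0\gamma_t$ for all $i$ and $t\geq-1$, with a constant $K_0$ and a positive non-decreasing sequence $(\gamma_t)$.
\end{itemize}

\begin{thm}\label{T5}
If $C$ is nondegenerate and {\rm(A2)} holds, then $\beta^X(n)=O(\|M^{n-1}\|_1)$.
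\end{thm}

The example in Theorem~\ref{T3} satisfies (A2), so nondegeneracy is needed here as well.

\section{An application in statistics}

Mixing applies to arbitrary measurable statistics, including discontinuous ones. We illustrate this with the directions in which the counts move. Consider \eqref{model} under (A1) and the following condition.
\begin{itemize}
\item[{\bf(A3)}] $Z$ is deterministic, and there are $0<\gamma_t\uparrow\infty$ and $z\in(0,\infty)^d$ with $Z_t/\gamma_t\to z$ and $Z_t-Z_{t-1}=o(\sqrt{\gamma_t})$.
\end{itemize}
An example is $Z_t=t^\eta z$ with $0<\eta<2$. The trend need not be known or observed. For $u\in(0,\infty)^d$ define
\begin{equation}\label{Vu}
V(u)=\big(\Sigma_{ij}\min\{u_i,u_j\}\big)_{i,j=1,\ldots,d}.
\end{equation}
Take $u=(I-M)^{-1}z$, let $(G_t)_{t\in\Z}$ be i.i.d.\ $\mathcal N(0,V(u))$, and put $Y_t=G_t+\sum_{s\ge1}M^{s-1}BG_{t-s}$. Fix $q\ge0$. Let $H_t$ be a fixed real function of the indicators
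\[
\ind\{X_{t+s,i}>X_{t+s-1,i}\},\qquad 0\le s\le q,\quad 1\le i\le d,
\]
and let $H^\circ_t$ be the same function computed from the stationary Gaussian process $(Y_t)$.

\begin{prop}\label{P1}
Under {\rm(A1)} and {\rm(A3)}, $n^{-1}\sum_{t=1}^nH_t\to EH_0^\circ$ almost surely, and
\[
\frac1{\sqrt n}\sum_{t=1}^n(H_t-EH_t)\stackrel{d}{\longrightarrow}\mathcal N(0,\omega^2),\qquad \omega^2=\sum_{s\in\Z}\cov(H_0^\circ,H_s^\circ).
\]
\end{prop}

Suppose for instance that $A=0$ and $B=\mathrm{Diag}(b_1,\ldots,b_d)$. Then $(Y_{t,i})_t$ is an AR(1) process, and its consecutive increments have correlation $-(1-b_i)/2$. Let $T_{n,i}$ be the proportion of $t\le n$ for which $\ind\{X_{t,i}>X_{t-1,i}\}\ne\ind\{X_{t+1,i}>X_{t,i}\}$. Two centered jointly normal variables with correlation $r$ have different signs with probability $\arccos(r)/\pi$. Hence
\[
1+2\cos(\pi T_{n,i})\longrightarrow b_i\qquad\text{almost surely}.
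\]
This estimator uses neither the covariates nor the copula, and it is consistent on the whole range $0\le b_i<1$.

\section{Proofs of the main results}

The letters $c$ and $K$ denote positive constants that may change from line to line.

\subsection{Proof of Theorem~\ref{T1}}\label{S41}

We start with part (i). Here the constants depend only on $d$ and $\sigma$. Let $\mu$ be the law of $W_1$ and $w(x)=(1+\|x\|_1)^{-d-1}$, so that
\begin{equation}\label{w}
(1+\|y\|_1)^{-d-1}w(x)\le w(x-y)\le(1+\|y\|_1)^{d+1}w(x).
\end{equation}
Take $\delta>0$ from Lemma~\ref{Llow}. Fix real Schwartz functions $\psi$ and $\chi$ whose Fourier transforms vanish outside $\{\|\xi\|_2\le\delta\}$, such that $\widehat\psi=1$ on $\{\|\xi\|_2\le\delta/2\}$, $\chi\ge0$ and $\int\chi=1$. For $\chi$ one can use the square of a real function with half the bandwidth. By \eqref{w},
\begin{equation}\label{w2}
|\psi|*w\le Kw,\qquad w\le K\,w*\chi .
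\end{equation}

Fix a coordinate $j$ and $h\in(0,1]$, and write $\Delta F(x)=F(x+he_j)-F(x)$. For $k\in\N_0^d$ and $x\in\R^d$ let
\[
p_k(x)=P\big(S_{k_i,i}\le x_i<S_{k_i+1,i}\text{ for all }i\big).
\]
This equals $P(N(x)=k)$ on $\R_+^d$ and vanishes elsewhere, so $\sum_kp_k\le1$. Let $g(k)$ be the smallest of the numbers $k_i$ and $|k_i-k_{i'}|$, $i\neq i'$.

The first lemma bounds the high-frequency part of $\Delta p_k$ by a local average of $p_k$ itself. This form of the bound is what allows us to sum over $k$.

\begin{lem}\label{L1}
For all $k\succeq2\cdot\one$, the following holds on $\R^d$:
\[
|\Delta p_k-\psi*\Delta p_k|\le K\,h\,e^{-c\,g(k)}\;w*p_k .
\]
\end{lem}

\begin{proof}
Let $J=\{k_1+1,\ldots,k_d+1\}$ be the set of crossing times. For a finite set $I$ with $J\subseteq I\subset\N$ define
\[
Y^I_i=\sum_{l\in I,\ l\le k_i}W_{l,i},\qquad R_I=\prod_{i=1}^d\big[Y_i^I,\,Y_i^I+W_{k_i+1,i}\big),\qquad T_I=\sum_{l\in I}\|W_l\|_1 ,
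\]
and $b_I(x)=P(x\in R_I)$. Every point of the box $R_I$ has norm at most $T_I$. Let $\nu_I$ be the law of the vector with components $\sum_{l\notin I,\,l\le k_i}W_{l,i}$. Independence of the steps gives $p_k=b_I*\nu_I$.

\emph{Comparison with $p_k$.} By Jensen's inequality, applied to the exponential and then to the logarithm,
\begin{align*}
\int(1+\|y\|_1)^{-d-1}b_I(y)\,dy&\ge E\Big[(1+T_I)^{-d-1}\prod_{i}W_{k_i+1,i}\Big]\\
&\ge e^{dE\ln W_{1,1}}\,(1+d|I|)^{-d-1}.
\end{align*}
So \eqref{w} gives $w*b_I\ge c|I|^{-d-1}w$, and therefore
\begin{equation}\label{compare}
w*\nu_I\le K|I|^{d+1}\,w*p_k .
\end{equation}

\emph{The case $g(k)\le d+3$.} Take $I=J\cup\{1,2\}$, which is a disjoint union because $k\succeq2\cdot\one$. Suppose that exactly one of $x$ and $x+he_j$ lies in $R_I$. Then $\|x\|_1\le T_I+1$, and an endpoint of the $j$th side of $R_I$ lies in $(x_j,x_j+h]$. Each endpoint is the sum of $W_{1,j}+W_{2,j}$ and a function of $(W_l)_{l\in J}$. Moreover,
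\[
2+T_I\le(1+\|W_1\|_1)(1+\|W_2\|_1)(2+T_J).
\]
The function $\zeta(v)=e^{-v}E\big[(1+\|W_1\|_1)^{d+1}\mid W_{1,j}=v\big]\ind\{v\ge0\}$ satisfies $\int\zeta^2\le E(1+\|W_1\|_1)^{2d+2}\le K$. Hence $\zeta*\zeta\le K$ by the Cauchy--Schwarz inequality. Conditioning on $(W_l)_{l\in J}$, we find
\[
|\Delta b_I(x)|\le2\,w(x)\,E(2+T_J)^{d+1}\,\sup_a\int_a^{a+h}(\zeta*\zeta)(v)\,dv\le Kh\,w(x).
\]
With \eqref{compare} this gives $|\Delta p_k|\le Kh\,w*p_k$. By \eqref{w2} the same bound holds for $|\psi*\Delta p_k|$, which settles this case.

\emph{The case $g(k)\ge d+4$.} Put $r=g(k)-1$ and label the coordinates so that $k_1<\cdots<k_d$. Each of the $d$ ranges
\[
\{1,\ldots,k_1\},\qquad\{k_{s-1}+2,\ldots,k_s\}\quad(s=2,\ldots,d)
\]
is disjoint from $J$ and has at least $r$ elements. Let $I$ consist of $J$ and $r$ indices from each range. An index $l$ from the $s$th range contributes $(0,\ldots,0,W_{l,s},\ldots,W_{l,d})^T$ to $Y^I$. Consequently $b_I=b_J*Q^{*r}$, where $Q$ is the law of
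\[
\big(W_{1,1},\ W_{1,2}+W_{2,2},\ \ldots,\ W_{1,d}+\cdots+W_{d,d}\big)^T .
\]
The first $s-1$ components of this vector are determined by $W_1,\ldots,W_{s-1}$. Given these steps, the $s$th component is a shifted standard exponential variable. Thus $Q$ assigns to every box at most its volume, and so has a density bounded by one. By Lemma~\ref{Lhigh}, the density $q_r$ of $Q^{*r}$ satisfies $|q_r-\psi*q_r|\le Ke^{-cr}w$.

The symmetric difference of $R_J$ and $R_J-he_j$ has volume at most $2hT_J^{d-1}$. Hence
\[
\int(1+\|y\|_1)^{d+1}|\Delta b_J(y)|\,dy\le2h\,E\big[(2+T_J)^{d+1}T_J^{d-1}\big]\le Kh .
\]
Using \eqref{w} we obtain
\[
|\Delta b_I-\psi*\Delta b_I|=|\Delta b_J*(q_r-\psi*q_r)|\le Khe^{-cr}w .
\]
Convolve with $\nu_I$ and apply \eqref{compare} with $|I|=d(r+1)$. The polynomial factor in $r$ is absorbed by decreasing $c$.
\end{proof}

For $\lambda\in\R_+^d$ let $\mathcal H=\{N_j(\lambda_j+h)>N_j(\lambda_j)\}$. Off this event $N(\lambda+he_j)=N(\lambda)$, and $P(\mathcal H)\le h$. For every $\mathcal E\in\sigma(W_1,\ldots,W_n)$ we have
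\begin{equation}\label{jump}
P(\mathcal E\cap\mathcal H)\le h\,\big(P(\mathcal E)+P(S_{n,j}>\lambda_j)\big).
\end{equation}
Indeed, on $\{S_{n,j}\le\lambda_j\}$ the conditional probability of $\mathcal H$ given $W_1,\ldots,W_n$ is at most $h$. The complementary event is $\{N_j(\lambda_j)<n\}$, which is independent of $\mathcal H$. We will also use the Chernoff bound $P(S_{n,i}\notin(n/2,2n])\le Ke^{-cn}$.

\begin{lem}\label{L2}
If $n\ge2$ and $\lambda\succeq2n\one$, then $\sum_k|\Delta p_k(\lambda)|\le Kh/\sqrt n$.
\end{lem}

\begin{proof}
Let $\mathcal E=\{S_{n,i}>\lambda_i\text{ for some }i\}=\{\min_iN_i(\lambda_i)<n\}$. Since $N(\lambda+he_j)\succeq N(\lambda)$, the terms with $\min_ik_i<n$ sum to at most $2P(\mathcal E\cap\mathcal H)$. By \eqref{jump} this is at most $Khe^{-cn}$.

For $k\succeq n\one$ we have $p_k=\mu^{*n}*p_{k-n\one}$. From $\sum_kp_k\le1$ and Lemma~\ref{Llow},
\[
\sum_{k\succeq n\one}|\psi*\Delta p_k|(\lambda)\le\|\Delta\psi*\mu^{*n}\|_{L^1}\le h\,\|\partial_j\psi*\mu^{*n}\|_{L^1}\le Kh/\sqrt n .
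\]
In view of Lemma~\ref{L1}, it remains to prove that
\begin{equation}\label{gaps}
\sum_{k\succeq n\one}e^{-c\,g(k)}(w*p_k)(\lambda)\le K/\sqrt n .
\end{equation}
For $i\neq i'$ and $s\in\N_0$ let $F_{i,i',s}=\sum_{k\colon k_{i'}-k_i=s}p_k$. The left-hand side of \eqref{gaps} is at most
\begin{equation}\label{gaps2}
e^{-cn}\|w\|_{L^1}+\sum_{i\ne i'}\sum_{s\ge0}e^{-cs}\,(w*\mu^{*n}*F_{i,i',s})(\lambda).
\end{equation}

Fix $i,i',s$ and write $F=F_{i,i',s}$. The set on which $N_{i'}$ equals $l$ is an interval of length $W_{l+1,i'}$. If the coordinates of $x$ other than $x_{i'}$ are fixed and non-negative, it follows that
\[
\int F(x)\,dx_{i'}=E\,W_{N_i(x_i)+1+s,\,i'} .
\]
If one of them is negative, the integral vanishes. Since $N_i(x_i)+1$ is a stopping time, the expectation equals one for $s\ge1$. For $s=0$ we use that the renewal measure of $(S_{l,i})_{l\ge0}$ is the sum of a unit mass at zero and Lebesgue measure on $\R_+$. The expectation is then
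\[
\sum_{l\ge0}E\big[W_{l+1,i'}\ind\{x_i-W_{l+1,i}<S_{l,i}\le x_i\}\big]\le E\big[W_{1,i'}(1+W_{1,i})\big]\le3 .
\]

The function $G=\chi*\mu^{*n}$ is non-negative, smooth and vanishes at infinity, so $\sup_{y_{i'}}G(y)\le\int|\partial_{i'}G(y)|\,dy_{i'}$. Integrating first over $y_{i'}$ and then over the other coordinates, we obtain from Lemma~\ref{Llow} that
\[
\sup_x\,(G*F)(x)\le3\,\|\partial_{i'}G\|_{L^1}\le K/\sqrt n .
\]
By \eqref{w2}, $w*\mu^{*n}*F\le K\,w*G*F\le K/\sqrt n$. Inserting this into \eqref{gaps2} proves \eqref{gaps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) We claim that, for all $\lambda\in\R_+^d$,
\begin{equation}\label{step}
d_{TV}\big(\Poi_C(\lambda+he_j),\Poi_C(\lambda)\big)\le Kh/\sqrt{1+\lambda_j}.
\end{equation}
For $\lambda_j<2\cdot8^d$ this follows from $P(\mathcal H)\le h$. Otherwise put $n_s=8^s\lfloor8^{-d}\lambda_j\rfloor$ for $s=0,\ldots,d-1$. The $d$ intervals $(n_s/2,4n_s)$ are disjoint and lie below $\lambda_j$. One of them, say $(n/2,4n)$, therefore contains no coordinate of $\lambda$. Note that $n\ge2$ and $n\ge c\lambda_j$.

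Let $\mathcal I=\{i\colon\lambda_i\ge4n\}$, which contains $j$. Let $\mathcal E$ be the event that $S_{n,i}\notin(n/2,2n]$ for some $i$. Outside $\mathcal E$, the counts $N_i(\lambda_i)$ with $i\notin\mathcal I$ are determined by $W_1,\ldots,W_n$. Given these steps, $(N_i(\lambda_i)-n)_{i\in\mathcal I}$ is copula Poisson with intensities $\lambda_i-S_{n,i}\ge2n$. Its waiting times have a principal submatrix of $\Sigma$ as covariance matrix, whose eigenvalues are at least $\sigma$. Apply Lemma~\ref{L2} conditionally, in dimension $|\mathcal I|$. Together with \eqref{jump}, it bounds the left-hand side of \eqref{step} by
\[
Kh/\sqrt n+P(\mathcal E\cap\mathcal H)\le Kh/\sqrt n+Khe^{-cn}.
\]
This proves \eqref{step}. Now move from $\lambda$ to $\lambda'$ one coordinate at a time, in steps of length tending to zero. The bounds \eqref{step} add up to Riemann sums of $K(1+x)^{-1/2}$, and (i) follows.

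(ii) Choose $\theta\neq0$ with $\Sigma\theta=0$, so that $\theta^T(S_l-l\one)=0$ for all $l$, almost surely. Let $\lambda=L\one$ and $\lambda'=L\one+L^{3/8}\theta$ with $L\to\infty$. Then $\|\sqrt\lambda-\sqrt{\lambda'}\|_1\to0$. Lemma~\ref{Llin} with $x=L$ gives
\[
\theta^T(N(\lambda)-L\one)=O_P(L^{1/4}),\qquad\theta^T(N(\lambda')-L\one)=L^{3/8}\|\theta\|_2^2+O_P(L^{1/4}).
\]
Hence the total variation distance tends to one.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

The constants may now depend on $A$, $B$, $\sigma$ and $\kappa$, but not on the covariates. In the next two lemmas the covariates are deterministic, and $P_{x,n}$ denotes the law of $(X_t)_{t\ge n}$ when $\lambda_0=x$.

\begin{lem}\label{L3}
$d_{TV}(P_{x,0},P_{x',0})\le K\,D(x,x')$.
\end{lem}

\begin{proof}
Couple the two count vectors maximally at each time, as long as they have agreed so far. If they agree before time $r$, the intensities at time $r$ are $A^rx+v$ and $A^rx'+v$ with a common $v\succeq0$. For $a,v_0,y,y'\ge0$, comparison of the derivatives gives
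\[
\big|\sqrt{1+v_0+ay}-\sqrt{1+v_0+ay'}\big|\le\max\{a,\sqrt a\}\,\big|\sqrt{1+y}-\sqrt{1+y'}\big| .
\]
Changing $x$ into $x'$ one coordinate at a time, we get
\[
D(A^rx+v,A^rx'+v)\le D(x,x')\sum_{i,j}\max\big\{(A^r)_{ij},\sqrt{(A^r)_{ij}}\big\}.
\]
The right-hand side is summable in $r$ because $A^r\preceq M^r$. By Theorem~\ref{T1}, the probability that the counts ever differ is at most $KD(x,x')$.
\end{proof}

\begin{lem}\label{L4}
$d_{TV}(P_{x,n},P_{x',n})\le K\kappa^n\big(1+\|\sqrt x-\sqrt{x'}\|_1\big)$.
\end{lem}

\begin{proof}
Run the recursions from $x$ and $x'$ with the same $N^{(t)}$. Denote the intensities by $\lambda_t,\lambda'_t$ and their means by $m_t,m_t'$. Lemma~\ref{L3}, applied from time $n$ on, yields
\begin{equation}\label{split}
d_{TV}(P_{x,n},P_{x',n})\le\sum_{i=1}^dE\min\Big\{1,\frac{K|\lambda_{n,i}-\lambda'_{n,i}|}{\sqrt{1+\max\{\lambda_{n,i},\lambda'_{n,i}\}}}\Big\}.
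\end{equation}
Fix $i$. By symmetry we may assume $m_{n,i}\ge m'_{n,i}$. Put
\[
s=\sqrt{1+m_{n,i}},\qquad\eta=\|M^n\|_1^{1/2}\,\|\sqrt x-\sqrt{x'}\|_1 .
\]
Since $E|N_j(y)-N_j(y')|=|y-y'|$, induction gives $E|\lambda_n-\lambda_n'|\preceq M^n|x-x'|$. The covariates are non-negative, so $(M^n)_{ij}x_j\le m_{n,i}$ and $(M^n)_{ij}x'_j\le m'_{n,i}$. Therefore
\[
E|\lambda_{n,i}-\lambda'_{n,i}|\le\sum_j(M^n)_{ij}\big|\sqrt{x_j}-\sqrt{x_j'}\big|\big(\sqrt{x_j}+\sqrt{x_j'}\big)\le2\eta s .
\]
The event $\{\lambda_{n,i}\ge m_{n,i}/2\}$ thus contributes at most $K\eta$ to the $i$th term of \eqref{split}. For any even $p$, its complement has probability at most $K_ps^{-p}$. This follows from Lemma~\ref{Lmom} and Markov's inequality if $m_{n,i}\geq1$, and is trivial otherwise. So the complement contributes at most
\[
K_p\min\{\eta s,s^{-p}\}\le K_p\,\eta^{p/(p+1)} .
\]
Choose $p$ with $\varrho^{p/(2p+2)}<\kappa$. Gelfand's formula now gives $\eta+\eta^{p/(p+1)}\le K\kappa^n(1+\|\sqrt x-\sqrt{x'}\|_1)$.
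\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\bar z_{t,i}=(E\sqrt{Z_{t,i}})^2$, and define
\[
m_t(Z)=\sum_{s=0}^tM^sZ_{t-1-s}=E(\lambda_t\mid Z),\qquad y_t=\sum_{s=0}^tM^s\bar z_{t-1-s}.
\]
We have $|\sqrt a-\sqrt b|\le1+|a-b|/\sqrt{1+b}$ for $a,b\ge0$. Lemma~\ref{Lmom}, applied conditionally on $Z$, therefore gives $E\|\sqrt{\lambda_t}-\sqrt{m_t(Z)}\|_1\le K$. Furthermore,
\[
\big|\sqrt{m_{t,i}(Z)}-\sqrt{y_{t,i}}\big|\le\sum_{s=0}^t\sum_{j}\sqrt{(M^s)_{ij}}\,\big|\sqrt{Z_{t-1-s,j}}-E\sqrt{Z_{t-1-s,j}}\big| .
\]
Hence $\sup_tE\|\sqrt{\lambda_t}-\sqrt{y_t}\|_1\le K(1+\Gamma)$. Use \eqref{restart} with $y=y_\tau$, and apply Lemma~\ref{L4} with $n-\ell$ in place of $n$. This proves the stated bound. For independent covariates take $\ell=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Here $\varrho=a+b\in(0,1)$. Choose $\theta$ with $\Sigma\theta=0$ and $\theta_j=1$ for some $j$. Let $\lambda_0=0$ and
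\[
Z_t=\lfloor t^{1/4}\rfloor^4\,\one+v_te_j,\qquad t\geq 0,
\]
where $v_{r^4-1}=r^3$ and $v_{r^4}=-\varrho r^3$ for integers $r\ge3$, and $v_t=0$ otherwise. Since $r^4-(r-1)^4\ge2r^3$ for $r\ge3$, all components are non-negative and non-decreasing. Also $Z_{t,i}=t+O(t^{3/4})$.

The means satisfy $m_{t+1}=\varrho m_t+Z_t$, so each negative perturbation cancels the preceding positive one. Thus there are numbers $L_t$ of order $t$ such that $m_t=L_t\one+r^3e_j$ if $t=r^4$ with $r\ge3$, and $m_t=L_t\one$ for all other $t$.

Fix $n$, put $k=r^4$, and let $r\to\infty$. For $k\le t\le k+n$, Lemma~\ref{Lmom} gives $\lambda_t-m_t=O_P(r^2)$. We apply Lemma~\ref{Llin} with $x=m_{t,i}$ to each coordinate, and use that $\theta^T(S^{(t)}_l-l\one)=0$. This shows that
\[
\theta^T\varepsilon_k=\xi_r+O_P(r),\qquad\theta^T\varepsilon_t=O_P(r)\quad(k<t\le k+n),
\]
where $\xi_r=r^3-\big(S^{(k)}_{\lfloor L_k\rfloor+r^3,\,j}-S^{(k)}_{\lfloor L_k\rfloor,\,j}\big)$. The variable $\xi_r$ has a density and is independent of $\lambda_k$, and $r^{-3/2}\xi_r$ is asymptotically standard normal. Hence
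\[
\zeta_r=r^{-3/2}\big(\varrho\,\theta^T(\lambda_k-m_k)+b\,\xi_r\big)
\]
has a continuous distribution, and
\begin{equation}\label{anti}
\lim_{\epsilon\downarrow0}\limsup_{r\to\infty}\sup_xP(|\zeta_r-x|\le\epsilon)=0 .
\end{equation}

From $\lambda_{t+1}-m_{t+1}=\varrho(\lambda_t-m_t)+b\varepsilon_t$ we see that both
\[
r^{-3/2}\theta^T(\lambda_{k+1}-m_{k+1})\qquad\text{and}\qquad r^{-3/2}\varrho^{1-n}\,\theta^T(X_{k+n}-m_{k+n})
\]
equal $\zeta_r+o_P(1)$. The first is a function of $X_0,\ldots,X_k$, and the second is a function of $X_{k+n}$. Let $x_r$ be a median of $\zeta_r$. By \eqref{anti}, the events that these two variables are at most $x_r$ each differ from $\{\zeta_r\le x_r\}$ by a set of probability $o(1)$. Thus $\alpha^X(r^4,n)\to1/2-1/4=1/4$. \qed

\subsection{Proof of Theorem~\ref{T4}}

By the Perron--Frobenius theorem, $\varrho>0$ and there are strictly positive vectors $u,v$ with $Mu=\varrho u$ and $v^TM=\varrho v^T$. The matrix $V(u)-(\min_iu_i)\Sigma$ is positive semidefinite by Lemma~\ref{Llin}. Since $B^Tv$ is non-negative and nonzero, $v^TBW_1$ is unbounded and so has positive variance. Hence $v^TBV(u)B^Tv>0$.

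Put $k_1=1$ and $k_{n+1}=k_n+2n$. Let $Z_{k_n-1}=L_nu$, and let all other covariates be zero. The law of $(X_t)_{t<k_{n+1}}$ depends only on $L_1,\ldots,L_n$, so these numbers can be chosen one after another.

Fix $L_1,\ldots,L_{n-1}$, write $k=k_n$, and let $L=L_n\to\infty$. We have $\lambda_k-Lu=O_P(1)$ and
\[
\lambda_{k+s+1}-L\varrho^{s+1}u=M(\lambda_{k+s}-L\varrho^su)+B\varepsilon_{k+s},\qquad0\le s<2n-1 .
\]
By induction and Lemma~\ref{Llin}, $(\varepsilon_{k+s}/\sqrt L)_{s<2n}$ converges in law to $(\varrho^{s/2}G_s)_{s<2n}$, where the $G_s$ are i.i.d.\ $\mathcal N(0,V(u))$. It follows that, jointly,
\begin{align*}
L^{-1/2}v^T(\lambda_{k+n}-L\varrho^nu)&\stackrel d\longrightarrow\varrho^{n-1}\sum_{s<n}\varrho^{-s/2}v^TBG_s,\\
L^{-1/2}v^T(X_{k+2n-1}-L\varrho^{2n-1}u)&\stackrel d\longrightarrow\varrho^{2n-2}\Big(\sum_{s<2n-1}\varrho^{-s/2}v^TBG_s+\varrho^{1-(2n-1)/2}v^TG_{2n-1}\Big).
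\end{align*}
The correlation $r_n$ of the two limits is positive, and
\[
r_n^2\ge c\,\frac{\sum_{s<n}\varrho^{-s}}{\sum_{s<2n}\varrho^{-s}}=\frac c{1+\varrho^{-n}}
\]
with $c$ independent of $n$. The indicators that the two limits are positive have covariance $\arcsin(r_n)/(2\pi)\ge r_n/(2\pi)$. Finally, $\lambda_{k+n}$ is a function of $X_0,\ldots,X_{k+n-1}$. For $L_n$ large enough we therefore have $\alpha^X(k+n-1,n)\ge r_n/(4\pi)$, which is the assertion. \qed

\subsection{Proof of Theorem~\ref{T5}}

The means obey $m_{t+1}\preceq f(0,0)+Mm_t+Z_t$, so $\|m_t\|_1\le K\gamma_{t-1}$. Define $y_0=\lambda_0$ and $y_{t+1}=f(y_t,y_t)+Z_t$. Then
\[
E|\lambda_{t+1}-y_{t+1}|\preceq M\,E|\lambda_t-y_t|+B\sqrt{m_t},
\]
which gives $E\|\lambda_{k+1}-y_{k+1}\|_1\le K\sqrt{\gamma_k}$.

Start a second recursion from $y_{k+1}$ at time $k+1$, and use the same $N^{(t)}$ up to time $k+n-1$. The expected $\|\cdot\|_1$-distance between the intensities at time $k+n$ is at most $K\|M^{n-1}\|_1\sqrt{\gamma_k}$. From time $k+n$ on, use maximal couplings. While the counts agree, $r$ further steps multiply the distance by at most $\|A^r\|_1$.

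All intensities after time $k$ satisfy $1+\lambda_{t,i}\ge\gamma_k$. For such intensities Theorem~\ref{T1} bounds the total variation distance by $K\|\lambda-\lambda'\|_1/\sqrt{\gamma_k}$. Summing over $r$ and applying \eqref{restart} with $\ell=1$ gives $\beta^X(k,n)\le K\|M^{n-1}\|_1$, uniformly in $k$. \qed

\subsection{Proof of Proposition~\ref{P1}}

Condition (A3) implies $\gamma_{t-1}/\gamma_t\to1$. Dominated convergence in $m_t=\sum_{s=0}^tM^sZ_{t-1-s}$ then gives $m_t/\gamma_t\to u$ and $m_t-m_{t-1}=o(\sqrt{\gamma_t})$. We have
\[
X_t-m_t=\varepsilon_t+\sum_{s=1}^tM^{s-1}B\varepsilon_{t-s},\qquad\max_{s\le t}E\|\varepsilon_s\|_1\le K\sqrt{\gamma_t}.
\]
Truncate the sum and apply Lemmas~\ref{Lmom} and~\ref{Llin}. As $t\to\infty$, the finite-dimensional distributions of $((X_{t+s}-X_{t+s-1})/\sqrt{\gamma_t})_s$ converge to those of $(Y_s-Y_{s-1})_s$. Every coordinate of the limit has a continuous law. Hence $EH_t\to EH_0^\circ$ and $\cov(H_t,H_{t+s})\to\cov(H_0^\circ,H_s^\circ)$.

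By Theorem~\ref{T2}, the bounded sequence $(H_t)$ is geometrically mixing, so $|\cov(H_t,H_{t+s})|\le K\kappa^s$ uniformly in $t$. Thus $n^{-1}\var(\sum_{t\le n}H_t)\to\omega^2$. The strong law follows from Chebyshev's inequality along the squares and the boundedness of $H_t$. If $\omega=0$, the second assertion follows as well. If $\omega>0$, we use the following special case of Herrndorf (1984): a centered, uniformly bounded sequence with geometrically decreasing strong mixing coefficients satisfies the central limit theorem whenever the variance of its $n$th partial sum is asymptotic to $\omega^2n$. \qed

\section{Auxiliary results}

In the first two lemmas, $\mu$, $w$ and $\psi$ are as in Section~\ref{S41}.

\begin{lem}\label{Llow}
Let $\sigma>0$. There is $\delta=\delta(d,\sigma)>0$ with the following property. If $\phi$ is a Schwartz function whose Fourier transform vanishes outside $\{\|\xi\|_2\le\delta\}$, then
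\[
\|\partial_i\phi*\mu^{*n}\|_{L^1}\le K/\sqrt n\qquad\text{for all $i$ and $n\geq1$},
\]
where $K$ depends only on $d$, $\sigma$ and $\phi$.
\end{lem}

\begin{proof}
Let $\varphi$ be the characteristic function of $W_1-\one$. The moments of each order of $W_1$ are bounded uniformly in the copula. So each derivative of $\varphi$ is bounded, and $\|\nabla\varphi(\xi)\|_2\le K\|\xi\|_2$. By Taylor's formula there is $\delta=\delta(d,\sigma)$ such that
\[
1/2\le|\varphi(\xi)|\le e^{-\sigma\|\xi\|_2^2/4}\qquad\text{for }\|\xi\|_2\le\delta .
\]
Let $G_n(x)=n^{(d+1)/2}(\partial_i\phi*\mu^{*n})(n\one+\sqrt n\,x)$. Up to a constant factor, its Fourier transform is $\xi_i\,\widehat\phi(\xi/\sqrt n)\,\varphi(\xi/\sqrt n)^n$. By the preceding estimates, all derivatives of this function up to order $d+1$ are bounded by $K(1+\|\xi\|_2)^{d+2}e^{-\sigma\|\xi\|_2^2/4}$. Fourier inversion gives $|G_n|\le Kw$. The norm in question equals $n^{-1/2}\|G_n\|_{L^1}$.
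\end{proof}

\begin{lem}\label{Lhigh}
Let $Q$ have a density bounded by one, and let each of its marginals be the law of a sum of at most $d$ standard exponential variables. For $r\ge d+3$, $Q^{*r}$ has a continuous density $q_r$, and
\[
|q_r-\psi*q_r|\le Ke^{-cr}w,
\]
where $c$ and $K$ depend only on $d$, $\delta$ and $\psi$.
\end{lem}

\begin{proof}
Plancherel's theorem gives $\int|\widehat Q|^2\le(2\pi)^d$, so $q_r$ exists and is continuous. Choose $R=R(d)$ with $Q([0,R]^d)\ge1/2$. Let $\|\xi\|_2\ge\delta/2$, and choose $a$ with $|\widehat Q(\xi)|=\int\cos(\xi^Tx-a)\,Q(dx)$. Consider the set of $x\in[0,R]^d$ for which $\xi^Tx-a$ is within $\epsilon$ of $2\pi\Z$. Integrating first over a coordinate where $|\xi_i|$ is largest shows that it has volume at most $K\epsilon$. Fix $\epsilon\in(0,1)$ with $K\epsilon\le1/4$. Then
\[
|\widehat Q(\xi)|\le1-(1-\cos\epsilon)/4=:\vartheta<1 .
\]
The derivatives of $(1-\widehat\psi)\widehat Q^r$ up to order $d+1$ are bounded by $Kr^{d+1}|\widehat Q(\xi)|^{r-d-1}\ind\{\|\xi\|_2\ge\delta/2\}$. Their $L^1$ norms are therefore at most $Kr^{d+1}\vartheta^{r-d-3}$. Fourier inversion completes the proof.
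\end{proof}

\begin{lem}\label{Lmom}
Consider \eqref{model} with any copula, $\varrho<1$ and deterministic covariates, and let $m_t=E\lambda_t$. For every even $p\geq2$ there is $K_p$, depending only on $p$, $A$ and $B$, such that
\[
\|\lambda_{t,i}-m_{t,i}\|_{L^p}\le K_p\sqrt{1+m_{t,i}}\qquad\text{for all $t$ and $i$}.
\]
\end{lem}

\begin{proof}
Let $R_t=\max_{s\le t,\,j}\|\lambda_{s,j}-m_{s,j}\|_{L^p}/\sqrt{1+m_{s,j}}$, which is finite. The $p$th central moment of a Poisson variable with mean $\lambda$ is at most $K(1+\lambda)^{p/2}$. For $s\le t$ this gives
\[
\|\varepsilon_{s,j}\|_{L^p}\le K\|1+\lambda_{s,j}\|_{L^{p/2}}^{1/2}\le K\sqrt{1+R_t}\,\sqrt{1+m_{s,j}} .
\]
Now $\lambda_t-m_t=\sum_{s<t}M^{t-1-s}B\varepsilon_s$. We have $M^{t-1-s}B\preceq M^{t-s}$ and $(M^{t-s})_{ij}m_{s,j}\le m_{t,i}$. Minkowski's inequality yields
\begin{align*}
\|\lambda_{t,i}-m_{t,i}\|_{L^p}&\le K\sqrt{1+R_t}\,\sum_{s<t}\sum_j\Big((M^{t-s})_{ij}+\sqrt{(M^{t-s})_{ij}}\,\sqrt{m_{t,i}}\Big)\\
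&\le K\sqrt{1+R_t}\,\sqrt{1+m_{t,i}} .
\end{align*}
Since $R_t$ is non-decreasing, $R_t\le K\sqrt{1+R_t}$ for all $t$. Hence $\sup_tR_t\le K_p$.
\end{proof}

The last lemma is the usual inversion argument of renewal theory.

\begin{lem}\label{Llin}
Let $C$ be arbitrary. If $x\to\infty$ is non-random and $y\geq0$ is random with $y-x=O_P(\sqrt x)$, then
\[
N_i(y)-y=\lfloor x\rfloor-S_{\lfloor x\rfloor,i}+O_P(x^{1/4}).
\]
Consequently, let $L\to\infty$, let $m\in\R_+^d$ be non-random with $m/L\to u\in(0,\infty)^d$, and let $\lambda-m=O_P(\sqrt L)$. Then $(N(\lambda)-\lambda)/\sqrt L$ converges in law to $\mathcal N(0,V(u))$, with $V(u)$ as in \eqref{Vu}. For finitely many independent copies of $N$ the convergence is joint and the limits are independent. The matrix $V(u)-(\min_iu_i)\Sigma$ is positive semidefinite.
\end{lem}

\begin{proof}
The martingale $v\mapsto N_i(v)-v$ takes the value $\lfloor x\rfloor-S_{\lfloor x\rfloor,i}$ at $v=S_{\lfloor x\rfloor,i}$. For fixed $R$, Doob's inequality shows that its oscillation on $[x-R\sqrt x,x+R\sqrt x]$ is $O_P(x^{1/4})$. Both $y$ and $S_{\lfloor x\rfloor,i}$ lie in this interval with probability close to one if $R$ is large. This proves the expansion.

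Its leading term depends only on the random walk, so the statements on convergence follow from the central limit theorem. Finally, $V(u)=\int_0^\infty I_s\Sigma I_s\,ds$ with $I_s=\mathrm{Diag}(\ind\{u_i>s\})$, and $I_s=I$ for $s<\min_iu_i$.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Armillotta, M. and Fokianos, K. (2023). Nonlinear network autoregression. \emph{Ann. Statist.} 51, 2526--2552.

Debaly, Z.M., Neumann, M.H. and Truquet, L. (2023). Mixing properties of nonstationary multivariate count processes. arXiv:2311.10692.

Debaly, Z.M. and Truquet, L. (2019). Stationarity and moment properties of some multivariate count autoregressions. arXiv:1909.11392.

Doukhan, P., Leucht, A. and Neumann, M.H. (2022). Mixing properties of non-stationary INGARCH(1,1) processes. \emph{Bernoulli} 28, 663--688.

Ferland, R., Latour, A. and Oraichi, D. (2006). Integer-valued GARCH process. \emph{J. Time Series Anal.} 27, 923--942.

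Fokianos, K. (2024). Multivariate count time series modelling. \emph{Econom. Stat.} 31, 100--116.

Fokianos, K., Rahbek, A. and Tj{\o}stheim, D. (2009). Poisson autoregression. \emph{J. Amer. Statist. Assoc.} 104, 1430--1439.

Fokianos, K., St{\o}ve, B., Tj{\o}stheim, D. and Doukhan, P. (2020). Multivariate count autoregression. \emph{Bernoulli} 26, 471--499.

Herrndorf, N. (1984). A functional central limit theorem for weakly dependent sequences of random variables. \emph{Ann. Probab.} 12, 141--153.

Hunter, J.J. (1974). Renewal theory in two dimensions: asymptotic results. \emph{Adv. Appl. Probab.} 6, 546--562.

Kordalis, L. and Trevezas, S. (2026). Multi-time Markov renewal chains and stratified renewal theorems. arXiv:2607.07283.

Neumann, M.H. (2011). Absolute regularity and ergodicity of Poisson count processes. \emph{Bernoulli} 17, 1268--1284.

Roos, B. (2003). Improvements in the Poisson approximation of mixed Poisson distributions. \emph{J. Statist. Plann. Inference} 113, 467--483.

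Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36, 546--551.

Truquet, L. (2021). Strong mixing properties of discrete-valued time series with exogenous covariates. arXiv:2112.03121.

\endgroup
\end{document}
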